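# Ancilla-Free and Garbage-Free Design of a Reversible Quantum Integer Multiplier at the Cost of Irreversible Multiplication

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum computer performs arithmetic with reversible circuits, and fast reversible multipliers usually pay for their speed with ancilla qubits. The best existing multiplier without ancillas uses $O(n^{1+\epsilon})$ gates, including rotations of arbitrary precision. In this work, we show that removing all ancillas and garbage costs only a constant factor. For every nondecreasing $g\ge1$, multiplication has irreversible circuits of size $O(ng(n))$ if and only if it has NOT, CNOT and Toffoli circuits of size $O(ng(n))$ on the $4n$ operand and product lines alone. Known irreversible circuits then give $O(n(\log n)^{1/2+\delta})$ gates for every $\delta>0$. A second design reaches this bound, also without ancillas, when the product must be added to a register with arbitrary contents. Both designs are exact.

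## I. Introduction

Reversible circuits are compared by gate count (GC), quantum cost (QC), ancilla inputs (AI), garbage outputs (GO) and delay. Jayashree, Thapliyal, Arabnia and Agrawal [1] realized the $n\times n$ multiplier

$$(a,b,0^{2n})\mapsto(a,b,ab)\tag{1}$$

with GO $=0$, AI $=2n+1$ and QC $=26n^2-4n+3$. Their AI includes the $2n$ lines of the product. We call a circuit *ancilla-free* if it has no lines other than the operand and product lines.

The number of qubits and the number of gates are usually traded against each other. We show that, for multiplication, this trade-off is limited to a constant factor.

**Theorem 1.** *Let $g\ge1$ be nondecreasing. The following statements are equivalent.*

1. *Two $n$-bit integers can be multiplied by Boolean circuits with $O(ng(n))$ gates.*
2. *The map (1) has ancilla-free reversible circuits with $O(ng(n))$ gates.*

*The equivalence also holds when only AND gates are counted in 1 and only Toffoli gates in 2. It also holds between exact quantum circuits with arbitrary ancillas and garbage, and ancilla-free quantum circuits over the same gate set.*

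The proof uses the given multiplier as a black box, so any future improvement of $g$ carries over. The algorithm of Harvey and van der Hoeven [2], which also applies to Boolean circuits, gives $g(n)=\log n$. Recent circuits give $g(n)=(\log n)^{1/2+\delta}$ (see [3, Theorem 5.34] and the result of Zhou reported there).

**Theorem 2.** *For every $\delta>0$, $n\ge2$ and $L\le2n$, the map*

$$(a,b,c)\mapsto(a,b,\;c+ab \bmod 2^L)\tag{2}$$

*has a reversible circuit on exactly $2n+L$ lines with $O(n(\log n)^{1/2+\delta})$ gates.*

Theorem 2 depends on one result from a recent preprint, stated in Section II-D. Theorem 1 does not.

Sections II and III cover the background and existing work. Section IV gives the behavioral models, and Sections V and VI give the two circuit designs. Section VII calculates their performance parameters and completes the proofs. Sections VIII and IX contain the comparison and the conclusion.

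## II. Background on Reversible Logic Gates

### A. Gates and Lines

A reversible circuit consists of NOT, CNOT and Toffoli gates on arbitrary lines, so QC $\le5\,$GC. A *clean* line starts and ends in 0. A *borrowed* line starts with an arbitrary value and is restored.

A Boolean circuit has two-input AND and XOR gates, NOT gates, constants and unlimited fanout. A quantum circuit is unitary. Its gate set has bounded arity, is closed under inverses, and contains the three reversible gates. Logarithms are to base 2.

### B. Standard Blocks

The following blocks use no clean lines and $O(1)$ borrowed lines.

- **(B1)** A NOT with $j$ controls takes $O(j)$ gates and one borrowed line [4]. Hence a control can be attached to any circuit at a constant-factor cost.
- **(B2)** A register of any length, shifted by a fixed amount, can be added to an $L$-line register modulo $2^L$ with $O(L)$ gates [5], [6].
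- **(B3)** A constant can be added to an $L$-line register modulo $2^L$ with $O(L\log L)$ gates [7].
- **(B4)** Adding the product of one bit of $a$ and one bit of $b$ to a register is a doubly controlled increment, which is a cascade of gates (B1). For $n\ge2$, each gate can borrow another operand line. Repeating this gives an ancilla-free circuit for (2), which we use when the operand length is bounded. For $n=1$, (1) is a single Toffoli gate.

### C. Embedding of Irreversible Circuits

Bennett's method [8] computes a function, copies the result and reverses the computation. A Boolean circuit with $s$ gates and $j$ outputs becomes a garbage-free circuit with $O(s+j)$ gates and $O(s)$ clean lines.

The same bounds hold for the other two cost measures.

- If the circuit has $s$ AND gates, only their outputs need to be stored. The two inputs of an AND gate are affine in earlier values, so NOT and CNOT gates can form them on two scratch lines. This uses $2s$ Toffoli gates and $s+2$ clean lines.
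- An exact quantum circuit with $s$ gates touches $O(s)$ qubits. Its result is a basis state, so copying the result and reversing the circuit is exact.

### D. Linear Circuits

A linear circuit over a field has gates of the form $\lambda x+\lambda'x'$. Put $Z=\begin{pmatrix}1&0\\1&1\end{pmatrix}$. We use the following case of [3, Theorem E(a)], which builds on work of OpenAI on Fourier transforms.

**Fact 1.** *For every $\alpha>1/2$ there is a constant $C_\alpha$ such that, over every field, $Z^{\otimes j}$ has a linear circuit with at most $C_\alpha2^j(1+j)^\alpha$ gates.*

A *bilinear circuit* applies one linear circuit to each operand, multiplies pairs of results (one from each side), and applies a linear circuit to the products.

## III. Existing Work

The designs in [1] and [9] have quadratic cost and one line beyond the operands and product. Parent, Roetteler and Mosca [10] implemented Karatsuba multiplication with $O(n^{1.427})$ lines, and Gidney [11] reduced this to $O(n)$. Nie et al. [12] obtained $O(n\log n\log\log n)$ gates with a comparable number of ancillas.

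The closest quantum result is that of Kahanamoku-Meyer and Yao [13]. They realize (2) without ancillas using $O(n^{1+\epsilon})$ gates, by computing in the phases of a Fourier state. Halpenny, Sireesh and Wallden [14] obtain the same gate count for the different task of overwriting an operand. For irreversible computation, OpenAI [15] first went below $n\log n$, and the exponent was subsequently lowered as recorded in [3].

Our first design adapts the schedule of Giorgi, Grenet and Roche [16], who use the unfilled part of the output as workspace for polynomial multiplication. Their reduction is irreversible, has no carries, and starts from an algorithm with linear workspace. We remove the workspace assumption by one level of the Schönhage–Strassen transform [17].

Our second design evaluates algebraic circuits on borrowed registers. This method comes from Ben-Or and Cleve [18] and from catalytic computation [19]. Dumas and Grenet [20] give in-place accumulation for bilinear formulas. Morrison Orozco, Sheffield and Williams [21] multiply integers in near-linear time with borrowed memory and $O(\log n)$ clean bits, writing the result by XOR. For (2), the further difficulty is to handle carries and modular wraparound with no clean bit and no loss of a logarithmic factor.

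## IV. Proposed Reversible Multiplier Behavioral Model

### A. Behavioral Model of the $n\times n$ Multiplier

For $0\le m\le n$, put $s=n-m$ and write $a=a_L+2^sa_H$ and $b=b_L+2^sb_H$. Thus $a_H$ and $b_H$ are the top $m$ bits of the operands. The multiplier postpones the product $a_Hb_H$ and decreases $m$ in stages. The integer constant $\gamma$ is fixed in Section V.

> **Algorithm 1: Multiplication with a shrinking workspace**
>
> 1. Set $m=n$. The product register holds $P=0$.
> 2. While $m\ge\gamma$:
>    - Set $k=\lfloor m/\gamma\rfloor$.
>    - Write $a_H=a_0+2^ka_1$ and $b_H=b_0+2^kb_1$, with $a_0,b_0<2^k$.
>    - Add $2^{2s}(a_0b_H+2^ka_1b_0)$ to $P$.
>    - Replace $m$ by $m-k$.
> 3. Add $2^{2s}a_Hb_H$ to $P$.

**Lemma 1.** *Whenever the loop condition is tested,*

$$P=ab-2^{2s}a_Hb_H<2^{2n-m+1}.$$

*In particular, the top $m-1$ product lines hold 0, and the algorithm ends with $P=ab$.*

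*Proof.* The equality holds for $m=n$. It is preserved because

$$a_Hb_H-2^{2k}a_1b_1=a_0b_H+2^ka_1b_0.$$

Its right side equals $a_Lb+2^sa_Hb_L$, and each of these two terms is less than $2^{n+s}=2^{2n-m}$. ∎

### B. Behavioral Model of a Block Product

Let $x,y$ be $k$-bit integers, let $K$ be a power of two, and put $\ell=\lceil k/K\rceil$. Write $x=X(2^\ell)$ and $y=Y(2^\ell)$, where $X,Y$ have degree less than $K$ and $\ell$-bit coefficients.

Let $u$ be the least multiple of $K$ with $u\ge2\ell+\log K$. The coefficients $z_i$ of $XY$ are less than $K2^{2\ell}\le2^u$, so they are determined by their residues modulo $2^u+1$.

Modulo $2^u+1$, the number $\omega=2^{u/K}$ satisfies $\omega^K=-1$. For $e\not\equiv0\pmod{2K}$,

$$\sum_{j<2K}\omega^{je}=\prod_{i=0}^{\log K}\bigl(1+\omega^{e2^i}\bigr)=0,$$

because one of the exponents $e2^i$ is an odd multiple of $K$. Consequently

$$z_i\equiv\sum_{j<2K}(2K)^{-1}\omega^{-ij}X(\omega^j)Y(\omega^j)\pmod{2^u+1},\qquad 0\le i<2K.\tag{3}$$

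All constants in (3) are powers of two, since $2^{2u}\equiv1$. The circuit will accumulate this sum one value of $j$ at a time.

### C. Behavioral Model of a Polynomial Product

This subsection is needed only for Theorem 2. Fix $\alpha\in(1/2,1]$ and put $h(N)=(\log N)^\alpha\log\log N$. Fourier circuits below $N\log N$ are due to OpenAI (see [22] and [3, Section 1.1]). We derive the form that we need from Fact 1, to make sure that its constants do not depend on the field.

**Lemma 2.** *For every large $N$ there is an integer $Q\le N^2$ with the following property. For every prime $p\equiv1\pmod Q$, multiplication of two polynomials of degree less than $N$ over $\mathbb F_p$ is a sum of $O(h(N))$ maps, each having a bilinear circuit with $O(N)$ gates.*

*Proof.* We first multiply polynomials of degree less than $\ell$ with $O(\ell h(\ell))$ gates. Write $F_q$ for a Fourier matrix of order $q$.

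*Step 1: Choice of lengths.* Let $q_1,q_2,\ldots$ be the primes starting from 7. Take the largest $d$ with $q_1\cdots q_{2d}\le\ell$, and the least $e$ with

$$\Lambda=2^eq_1\cdots q_{2d}\ge2\ell.$$

Then $\Lambda<4\ell$ and $d=O(\log\ell)$. Chebyshev's bound gives $q_{2d+2}=O(\log^2\ell)$. Since $2^e<4q_{2d+1}q_{2d+2}$, we have $e=O(\log\log\ell)$.

Let $R_i$ be the least power of two with $R_i\ge2q_i$, and put $Q=\Lambda R_{2d}$. The field $\mathbb F_p$ then contains all the roots of unity used below.

*Step 2: One prime length.* Call a matrix a *layer* if it equals $Z\oplus\cdots\oplus Z\oplus I$ up to invertible monomial factors on both sides. Updates $y_j\leftarrow y_j+\lambda_jx_j$ on disjoint pairs form a layer, and the inverse of a layer is a layer. A butterfly is a product of two such updates and a diagonal matrix. Hence the radix-2 algorithm writes $F_{R_i}$ as a product of $O(\log R_i)$ layers.

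Fix $q=q_i$ and $R=R_i<4q$. Bluestein's identity $2jk=j^2+k^2-(j-k)^2$ writes $F_q$ as a Toeplitz matrix between two diagonal matrices. Embed the Toeplitz matrix in a circulant $F_R^{-1}\Delta F_R$, and write $\Delta$ as a sum of two invertible diagonal matrices. Then $F_q$ is a sum of two matrices of the form $E'UE$. Here $U$ is an invertible product of $O(\log q)$ layers, and $E,E'$ have at most one nonzero entry in each row and column.

Let $v$ be an arbitrary vector of length $R$. The sequence

$$v\leftarrow U(v+Ex),\quad y\leftarrow y+E'v,\quad v\leftarrow U(U^{-1}v-Ex),\quad y\leftarrow y-E'v,\quad v\leftarrow U^{-1}v$$

adds $E'UEx$ to $y$ and restores $v$. So we can add $F_qx$ to $y$ in $O(\log q)$ layers, with four further blocks of length $q$ holding $v$. The same holds for $F_q^{-1}$, which differs from $F_q$ by a monomial factor.

The three updates

$$y\leftarrow y+F_qx,\qquad x\leftarrow x-F_q^{-1}y,\qquad y\leftarrow y+F_qx$$

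send $(x,y)$ to $(-F_q^{-1}y,F_qx)$. This is $(F_qx,F_qy)$ up to a monomial map. Treating three pairs of blocks in turn shows that $F_q\otimes I_6$ is a product of $O(\log q)$ layers.

*Step 3: Many lengths at once.* Up to monomial factors, a tensor product of $d$ layers is a direct sum of matrices $Z^{\otimes j}$ with $j\le d$. By Fact 1, it costs $O(d^\alpha)$ gates per coordinate. Pad the factorizations from Step 2 to a common length $O(\log\log\ell)$ with identity layers. It follows that

$$F_{q_1}\otimes\cdots\otimes F_{q_d}\otimes I_{6^d}$$

costs $O(h(\ell))$ gates per coordinate.

By the Chinese remainder theorem, $F_\Lambda$ is $F_{2^e}\otimes F_{q_1}\otimes\cdots\otimes F_{q_{2d}}$ up to permutations. The first $d$ odd factors must be applied to at least $7^d$ vectors. Grouping these in batches of $6^d$, with the last batch padded by zeros, at most doubles the work. The last $d$ factors are treated in the same way, and $F_{2^e}$ costs $O(e)$ gates per coordinate. Thus $F_\Lambda$ costs $O(\ell h(\ell))$ gates. Three transforms and $\Lambda$ products give the polynomial product.

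*Step 4: Splitting into summands.* Put $K=\lceil h(N)\rceil$ and $\ell=\lceil N/K\rceil$. For large $N$ we have $Q\le N^2$ and $p>2K$. Write the operands as $A(T,T^\ell)$ and $B(T,T^\ell)$, where $A,B$ have degree less than $\ell$ in the first variable and less than $K$ in the second.

Choose $2K-1$ distinct points $\xi_j\in\mathbb F_p$, with Lagrange polynomials $\mathcal L_j$. The product equals

$$\sum_j\mathcal L_j(T^\ell)\,A(T,\xi_j)\,B(T,\xi_j).$$

In each summand, the evaluations cost $O(K\ell)$ gates, their product costs $O(\ell h(\ell))$, and the multiplication by $\mathcal L_j(T^\ell)$ costs $O(K\ell)$. All three bounds are $O(N)$. Coefficients of degree at least $2N-1$ cancel in the sum and can be dropped. ∎

## V. Proposed Ancilla-Free Multiplier Circuit Design

Assume statement 1 of Theorem 1 for any one of the three cost measures. We may also assume $g(n)\le\sqrt n$, because [17] allows us to replace $g$ by $\min(g,\sqrt n)$.

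### A. Block Product Circuit Design

**Lemma 3.** *There is an integer constant $C_1$ such that two $k$-bit integers can be multiplied without garbage, at cost $O(kg(k))$, using at most $C_1k$ clean lines besides the operands and product.*

*Proof.* Bounded $k$ is covered by (B4). Otherwise, let $K$ be the least power of two with $K\ge8g(k)$. Then $K<16\sqrt k$, so the parameter $u$ of Section IV-B satisfies $u=O(k/K)$ and $u+1\le k$ for large $k$.

Modulo $2^u+1$, the following operations have Boolean circuits of size $O(u)$: addition, subtraction, multiplication by a fixed power of two, and reduction of a product of two residues [17]. Modular addition can therefore be done in place with $O(u)$ gates and clean lines. One computes the sum, erases the old value by computing a difference, and swaps.

Allocate $2K$ clean accumulators of $u+1$ lines each.

**Computation Phase 1.** For $j=0,\ldots,2K-1$, perform the following steps.

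1. Compute the residues $X(\omega^j)$ and $Y(\omega^j)$. The cost and workspace are $O(Ku)=O(k)$.
2. Multiply them with the given circuit, embedded as in Section II-C. The cost and workspace are $O(ug(k))=O(k)$.
3. For each $i$, compute the $j$th summand of (3), add it to accumulator $i$, and erase it. The total cost is $O(Ku)=O(k)$.
4. Reverse Steps 2 and 1.

Every round uses the same $O(k)$ lines. At the end, accumulator $i$ holds $z_i$.

**Computation Phase 2.** Add each $z_i2^{i\ell}$ to the product register using (B2), and reverse Phase 1.

Both phases cost $O(Kk)=O(kg(k))$. ∎

### B. Reversible Multiplier Circuit Design Methodology

Put $\gamma=C_1+5$, and consider one stage of Algorithm 1.

Cut $b_H$ and $a_1$ into blocks of at most $k$ bits. Since $k\ge m/(2\gamma)$, the amount to be added is a sum of at most $4\gamma$ shifted block products. All of these are nonnegative, so every intermediate value of $P$ is at most its value after the stage. By Lemma 1, the top $m-k-1$ product lines are zero after each addition. We use them as workspace.

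The additions affect only the *window* of positions $2s,\ldots,2n-m+k$. This window has $m+k+1$ lines and is disjoint from the workspace. For each block product, proceed as follows.

1. Compute the product in the workspace by Lemma 3, padding a short block with zero lines.
2. Add it to the window at the required shift, using (B2) with borrowed operand lines.
3. Reverse Step 1.

Step 1 needs at most $(C_1+3)k$ lines, including its result and the padding. These lines are available because

$$(C_1+3)k\le m-k-1\qquad\text{when }1\le k\le m/(C_1+5).$$

When the loop ends, $m<\gamma$. The final addition involves only $a_H$, $b_H$ and the top $2m$ product lines, and (B4) performs it with $O(1)$ gates.

## VI. Proposed Multiply-Accumulate Circuit Design

In (2), no line is known to be zero, so the preceding workspace is unavailable. We first build a circuit with $O(1)$ clean lines and then remove them.

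Call a nondecreasing function $\varphi$ *admissible* if (2) can be realized with $O(k\varphi(k))$ gates, $O(k)$ borrowed lines and no clean lines, for all operands of at most $k$ lines and targets of at most $2k$ lines. Controlled shift and add shows that $\varphi(k)=k$ is admissible.

### A. Guard Circuit Design

A borrowed register may be so close to its maximum value that an addition wraps around. The next block rules this out for many registers at once. Its replacement of forbidden values is related to byte stuffing [23].

**Lemma 4.** *Let $v_1,\ldots,v_J$ be registers of $\nu$ lines, with $J\le2^{\nu-1}$. There is a circuit with $O(J\nu)$ gates after which no $v_i$ is all ones. It uses $\nu+1$ further lines, two of which must start at 0. These lines are restored when the circuit is reversed.*

*Proof.* Take a helper register $v$ of $\nu$ lines whose top line starts at 0. Choose distinct $\nu$-bit constants $f_1,\ldots,f_J$ with top bit 1. For $i=1,\ldots,J$, swap $v$ and $v_i$ if exactly one of them equals $f_i$.

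This condition is invariant under the swap. It can thus be computed on a clean flag, used as a control, and erased. By (B1), each step takes $O(\nu)$ gates.

We claim that $v\notin\{f_i,\ldots,f_J\}$ before step $i$. This holds initially. If $v_i\ne f_i$, the step changes nothing. Otherwise $v_i$ receives the old value of $v$, which is not $f_i$, and $v$ becomes $f_i$. In both cases the claim is preserved and $v_i\ne f_i$ afterward.

Finally, XOR each $v_i$ with the complement of $f_i$. ∎

### B. Modular Word Circuit Design

**Lemma 5.** *Let $\varphi$ be admissible, let $w\ge9$ be divisible by 3, and let $\mu=2^w-\rho$ with $0<\rho<2^{w/3}$. Let $y$ be a $w$-line register holding a value below $\mu$. For registers $x,x'$ of at most $w$ lines and a constant $\lambda<\mu$, the updates*

$$y\leftarrow y+xx'\bmod\mu,\qquad y\leftarrow y+\lambda x\bmod\mu$$

*take $O(w(\varphi(3w)+\log w))$ gates, five clean lines and $O(w)$ borrowed lines.*

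*Proof.* Let $\mathcal R(j)$ be the statement that any register of at most $j$ lines can be added to $y$ modulo $\mu$ within this gate bound. Subtraction is then given by the inverse circuit.

*Step 1: $\mathcal R(w)$ holds.* For a shifted register with value $v<\mu$, use the usual modular adder [24]. Extend $y$ by a clean sign line, add $v$, subtract $\mu$, copy the sign to a clean flag, and add $\mu$ if the flag is set. The flag now indicates that $y\ge v$. Erase it by subtracting $v$, reading the sign and adding $v$ again. By (B1)–(B3), this takes $O(w\log w)$ gates.

An arbitrary $w$-line register is added in two parts: its top bit and its remaining bits. Both have value below $\mu$.

*Step 2: If $\mathcal R(j)$ holds and $j\le3w$, a product $\pi<2^{j-1}$ can be added.* Take a $j$-line register $D$ whose top line is clean and whose other lines are borrowed. Perform

$$y\leftarrow y-D\bmod\mu,\quad D\leftarrow D+\pi,\quad y\leftarrow y+D\bmod\mu,\quad D\leftarrow D-\pi.$$

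The register $D$ does not overflow, so $y$ increases by $\pi$ modulo $\mu$.

If $\pi$ is a product of two registers, admissibility supplies the updates of $D$. If $\pi=\lambda x$, borrow a $j$-line register $T$. Subtract $Tx$ from $D$, add $\lambda$ to $T$, add $Tx$ to $D$, and restore $T$, all modulo $2^j$.

*Step 3: $\mathcal R(j)$ implies $\mathcal R(j+2w/3-1)$ for $w\le j\le2w$.* Write the longer register as

$$v_0+2^wv_1\equiv v_0+\rho v_1\pmod\mu,\qquad v_0<2^w.$$

Step 1 adds $v_0$. Step 2 adds $\rho v_1$, which is less than $2^{j-1}$.

Two applications of Step 3 give $\mathcal R(2w+1)$. Step 2 then gives both required updates. The three nested registers $D$ need one clean line each, and Step 1 needs two. ∎

### C. Bilinear Circuit on Borrowed Registers

**Lemma 6.** *Let a bilinear circuit over $\mathbb Z/\mu$ compute $\Phi(a,b)$, and let it have $s$ inputs, gates and outputs in total. For any constant $t$, one can add $t\Phi(a,b)$ to a vector of accumulators with $O(s)$ updates of the kinds in Lemma 5 and their inverses. The procedure uses $s$ work registers holding arbitrary residues and restores them.*

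*Proof.* Assign a work register to each input and gate. For $\varepsilon_1,\varepsilon_2\in\{0,1\}$, add $\varepsilon_1a$ and $\varepsilon_2b$ to the input registers. Then visit the gates in order, adding to each gate's register the result of applying that gate to its predecessors' registers.

The registers on the two input sides are affine in $\varepsilon_1$ and $\varepsilon_2$, respectively. Hence the output registers hold $\varepsilon_1\varepsilon_2\Phi(a,b)$ plus terms involving at most one of $\varepsilon_1,\varepsilon_2$.

Add $(-1)^{\varepsilon_1+\varepsilon_2}t$ times the outputs to the accumulators, and reverse the pass. Over the four choices of $(\varepsilon_1,\varepsilon_2)$, the unwanted terms cancel. ∎

### D. Removal of Clean Lines

The next lemma uses the controlled-complement technique of [6], [7].

**Lemma 7.** *Let $G$ have an $(L+s)$-line target, where $s$ is a constant. Suppose that, on every input, $G$ restores all other lines and adds to the target an amount depending only on those lines. Suppose this amount is $ab$ when $s$ designated lines are zero. Then (2) can be realized with no clean lines, using $4^s$ copies of $G$ and $O(L)$ further gates.*

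*Proof.* Consider one designated line $e$, and let $J_e$ be the amount added, with the other lines fixed. Complement the target under the control of $e$, run $G$, and complement it again in the same way. This adds $(-1)^eJ_e$.

Together with a plain copy of $G$, the amount added is $2J_0$ if $e=0$ and zero if $e=1$. Repeat the pair with $e$ negated before and after. The four copies add $2J_0$ for either value of $e$.

The resulting circuit again restores all other lines and adds an amount depending only on them. Treating the $s$ lines in turn therefore adds $2^sab$ on every input. Use $c$ as the upper $L$ lines of the target and borrow the lower $s$ lines. The borrowed lines are unchanged, and $c$ increases by $ab$. ∎

### E. Multiply-Accumulate Circuit Design Methodology

Let the operands have at most $k$ lines, with $k$ large. Put $\beta=\lceil\log k\rceil$ and $N=\lceil k/\beta\rceil$, and split the operands into $\beta$-bit digits. The coefficients of the product of their digit polynomials satisfy

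$$ab=\sum_{i=0}^{2N-2}z_i2^{i\beta},\qquad0\le z_i<2^{3\beta}.$$

Take $Q$ from Lemma 2, and let $p$ be the least prime congruent to 1 modulo $2^{6\beta}Q$. By Linnik's theorem [25], the least prime congruent to 1 modulo $q$ is at most $q^{O(1)}$. Hence $2^{6\beta}<p\le2^{O(\beta)}$.

Let $w$ be the least multiple of $3\beta$ with $2p<2^{w/3}$. Then $18\beta<w=O(\beta)$. Put $t_0=\lfloor2^w/p\rfloor$.

For each $t\in\{t_0,t_0-1\}$, we build a circuit $G_t$ that adds $t\,ab$ to the target. Its modulus is $\mu=pt=2^w-\rho$, where $0<\rho<2p<2^{w/3}$.

Lift the constants of Lemma 2 to integers. Over $\mathbb Z/\mu$, the lifted summands add up to values congruent to $z_i$ modulo $p$. After multiplication by $t$, these values equal $tz_i$ modulo $\mu$.

Borrow $2N-1$ accumulators $d_i$ and $O(N)$ work registers, each of $w$ lines. Write $S=\sum_id_i2^{i\beta}$ for the current contents of the accumulators. The circuit $G_t$ is as follows.

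1. Apply Lemma 4 to the top $2\beta$ lines of all these registers. There are at most $2^{2\beta-1}$ of them for large $k$.
2. Subtract $S$ from the target.
3. Add $tz_i$ to $d_i$ modulo $\mu$, for every $i$. To do this, apply Lemmas 5 and 6 to each summand of Lemma 2, reusing the work registers.
4. Add $S$ to the target.
5. Reverse Step 3 and then Step 1.

Steps 1 and 3 do not touch the target. For Steps 2 and 4, group the indices $i$ modulo $w/\beta$. Within each group, the shifted accumulators concatenate without gaps or overlaps. Each of these steps is therefore $w/\beta=O(1)$ additions of type (B2).

Suppose the seven clean lines required by Lemmas 4 and 5 start at zero. After Step 1, every register is less than $2^w-2^{w-2\beta}$, and hence less than $\mu$. Moreover, $tz_i<2^{w-3\beta}$ and $\rho<2^{w-3\beta}$, so

$$d_i+tz_i<2^w-2^{w-2\beta}+2^{w-3\beta}\le2^w-2^{w-3\beta}<\mu.$$

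Step 3 therefore increases each accumulator by exactly $tz_i$ as an integer. Thus $G_t$ adds $t\,ab$ to the target, and $G_{t_0}$ followed by $G_{t_0-1}^{-1}$ adds $ab$.

Now let those seven lines have arbitrary values. Steps 2 and 4 still change only the target, so Step 5 still restores all other lines. The amount added depends only on those lines. Lemma 7, with $s=7$, now gives a circuit for (2) with no clean lines.

## VII. Performance Parameters Calculation

### A. Performance Parameters of the Multiplier

*Proof of Theorem 1.* A stage of Algorithm 1 uses at most $4\gamma$ block products. Each is computed, added to a window of $O(m)$ lines, and erased. By Lemma 3 and (B2), the stage costs

$$O\bigl(\gamma(kg(k)+m)\bigr)=O(mg(n)).$$

Each stage multiplies $m$ by at most $1-1/(2\gamma)$. The total cost is therefore

$$O\Bigl(ng(n)\sum_{j\ge0}\bigl(1-\tfrac1{2\gamma}\bigr)^j\Bigr)+O(1)=O(ng(n)).$$

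Lemma 1 proves correctness, and Section V-B shows that only the $4n$ prescribed lines are used. The argument applies to each of the three cost measures. Bounded $n$ is covered by (B4).

Conversely, a reversible gate is simulated by at most two Boolean gates, and only a Toffoli gate needs an AND. The quantum converse is immediate. ∎

For the reversible design, AI $=2n$, GO $=0$ and QC $=O(ng(n))$, in the convention of [1].

### B. Performance Parameters of the Multiply-Accumulate Circuit

*Proof of Theorem 2.* Let $\varphi$ be admissible. In Section VI-E, the guard costs $O(N\beta)$ gates and the additions to the target cost $O(L)$. Step 3 consists of $O(Nh(N))$ word updates. Since $Nw=O(k)$, the circuit uses $O(k)$ borrowed lines, and Lemma 5 gives

$$\mathrm{GC}=O\Bigl(k\,h(k)\bigl(\varphi(C\log k)+\log\log k\bigr)+L\Bigr)\tag{4}$$

for a constant $C$.

With $\varphi(k)=k$, (4) shows that $(1+\log k)^3$ is admissible. Using this function in (4) gives

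$$\mathrm{GC}=O\bigl(k(\log k)^\alpha(\log\log k)^4+L\bigr),$$

with at most $C_2k$ borrowed lines for a constant $C_2$.

Finally, cut each $n$-bit operand into $O(1)$ blocks of at most $k=\lfloor n/(C_2+1)\rfloor$ lines. Add each block product to the part of $c$ starting at its shift, omitting shifts of $L$ or more. At least $2n-2k\ge C_2k$ operand lines are idle during each addition, and these supply all borrowed lines. There are $O(1)$ block products, so the total is

$$O\bigl(n(\log n)^\alpha(\log\log n)^4\bigr).$$

Take $\alpha=\min\{1,(1+\delta)/2\}$. Bounded $n$ is covered by (B4). ∎

## VIII. Comparison Results

Table I compares garbage-free multipliers. Extra lines are those beyond the operands and the $2n$ product lines.

**Table I. Comparison of $n\times n$ multipliers**

| Design | Gate count | Extra lines |
|---|---|---|
| Add and rotate [1]; T-count optimized [9] | $O(n^2)$ | 1 |
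| Karatsuba [10] | $O(n^{\log_23})$ | $O(n^{1.427})$ |
| Karatsuba [11] | $O(n^{\log_23})$ | $O(n)$ |
| Schönhage–Strassen [12] | $O(n\log n\log\log n)$ | $O(n\log n\log\log n)$ |
| Bennett's method applied to [3] | $O(n(\log n)^{1/2+\delta})$ | $O(n(\log n)^{1/2+\delta})$ |
| Phase multiplier [13], with rotations | $O(n^{1+\epsilon})$ | 0 |
| **Theorem 1**, zero product register | $O(ng(n))$ for any Boolean bound $O(ng(n))$ | **0** |
| **Theorem 2**, arbitrary product register | $O(n(\log n)^{1/2+\delta})$ | **0** |

The proposed designs attain the smallest gate bound in the table with no extra line. Each Toffoli gate has an exact constant-size Clifford+T circuit, so the bounds for the reversible designs also hold for the T-count.

These comparisons are asymptotic. The constants are very large, especially in Theorem 2, and we claim no advantage at practical operand sizes. We have not optimized delay, for which [12] is better.

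## IX. Conclusion

We have shown that the garbage-free multiplier specified in [1] needs no line beyond its operands and product, and only a constant factor more gates than any irreversible bound $O(ng(n))$ with $g$ nondecreasing. With current results, this gives $O(n(\log n)^{1/2+\delta})$ gates. The same explicit bound holds for ancilla-free accumulation into an arbitrary register. Whether the black-box equivalence of Theorem 1 extends to accumulation remains open.
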